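\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\newtheorem{theorem}{Theorem}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bm}{\bar m}
\newcommand{\mub}{\bar\mu}

\begin{document}

\title[Dirac brackets for the 2+2 decomposition]{Dirac brackets for the double
null 2+2 decomposition of General Relativity: existence, reality and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Dirac bracket of the conformal metric on a null
hypersurface satisfies the Jacobi identity. The second class constraints have
zero modes, so the bracket contains an undetermined matrix on each null
generator. We show that the Jacobi identity imposes a Riccati equation on this
matrix, and we solve the equation. It follows that on a uniform neighbourhood of
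any vacuum data with non-zero expansion no real Dirac bracket is Poisson, and
that in five or more dimensions no complex one is either. This holds for all
boundary conditions, corner terms and corner variables. In four dimensions we
classify the complex solutions. Exactly two are independent of where the
generators are truncated, namely Reisenberger's bracket and its conjugate.
Without this requirement there is a continuous covariant family, which we obtain
from the self-dual action.
\end{abstract}
\pacs{04.20.Fy}
\maketitle

\section{Introduction}
In a series of three papers \cite{dV,dLV1,dLV2} d'Inverno, Lambert and Vickers
developed a double null Hamiltonian description of General Relativity based on
the self-dual action \cite{JS,Sam}. Like the related descriptions in
\cite{Torre,GRS,AS}, it has the advantage that the first class constraints form
a Lie algebra. The price is a large set of second class constraints. It was
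proposed in \cite{dLV2} to remove these by passing to Dirac brackets, on the
grounds that the matrix of their Poisson brackets is invertible. However this
matrix contains derivatives along the null generators. Its inverse therefore
involves constants of integration, and the Jacobi identity is not automatic.

The most complete results on the brackets are due to Reisenberger, who worked
with the free data of Sachs \cite{Sachs} and built on the perturbative
calculation of \cite{GR}. He first found a real bracket which violates the
Jacobi identity \cite{R07}. He then found a complex one which satisfies it, by
imposing particular complex boundary conditions \cite{R08,R18}. He remarked that
complex variations seem difficult to avoid, and that his bracket is presumably a
Dirac bracket for descriptions such as \cite{dLV2}. He also suggested, without
proof, that it is essentially unique. More recently brackets given by a Green
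function along the generators have been derived in \cite{Adami,CFL}, in the
first case in arbitrary dimension. The reduced phase space, with a Poisson
algebra of admissible functions, has been constructed in \cite{HMRS}. These
works leave open whether the conformal metric has a real Poisson bracket, how
many complex ones it has, and whether it has any in higher dimensions.

In this paper we answer these three questions for Dirac brackets. Rather than
choose boundary conditions, we let the constants of integration on each
generator be arbitrary functionals of all the data. We find that a bracket
defined on a uniform neighbourhood of some datum can satisfy the Jacobi identity
only if it is complex and spacetime is four dimensional. In four dimensions we
prove that Reisenberger's bracket and its conjugate are the only ones which do
not depend on the truncation of the generators. We also show that uniqueness
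fails without this condition. The use of the Jacobi identity to fix a zero mode
term has a precedent in the light front sigma model \cite{sigma}.

In section 2 we solve the constraints and obtain the reduced symplectic
potential, and in section 3 we find the general Dirac bracket. In section 4 we
derive and integrate the condition imposed by the Jacobi identity. Section 5
gives the non-existence results (theorem 1) and section 6 the classification in
four dimensions (theorems 2 and 3).

\section{2+2 connection variables}
The real part of the potential found in this section is known \cite{R08,HF}. We
derive it from the self-dual action because we shall also need the imaginary
corner term.

Write the metric as $g=-2k\ell+2m\bm$ and collect the null coframe and the
self-dual connection into matrices
\begin{equation}
e=\left(\begin{array}{cc}\ell&m\\ \bm&k\end{array}\right),\qquad
\Gamma=\left(\begin{array}{cc}\Gamma^1&\Gamma^2\\
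\Gamma^3&-\Gamma^1\end{array}\right).
\end{equation}
The self-dual bivectors are the entries of $S=e\wedge{\rm adj}\,e$, and the
action is a multiple of $\rmi\int\tr(S\wedge R)$, where
$R=\rmd\Gamma-\Gamma\wedge\Gamma$. For a real frame the field equations give the
structure equation $\rmd e=\Gamma\wedge e-e\wedge\Gamma^\dagger$, and they
require the entries of $R$ to be linear combinations of those of $S$.

Let $\Sigma$ be a null hypersurface without caustics, bounded by two cuts which
we label $-$ and $+$. We use a parameter $v$ along the generators and
coordinates $x=(x^2,x^3)$ which are constant on them. With the double null
slicing the pull-back of the coframe is
\begin{equation}
\fl \ell=0,\qquad k=\rme^\nu\rmd v,\qquad
m=\sqrt{\frac{\rho}{2}}\,\rme^{\rmi\psi}\,
\frac{\rmd z+\mu\,\rmd\bar z}{\sqrt{1-\mu\mub}},\qquad z=x^2+\rmi x^3 .
\label{frame}
\end{equation}
Here $\rho$ is the area density and $\mu$, with $|\mu|<1$, describes the
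conformal metric. Denoting $\partial_v$ by a prime and putting
$\theta=\rho'/\rho$, we write
\begin{equation}
m'=(\half\theta+\rmi\varphi)m+\sigma\bm,\qquad
\delta m=\Big(\frac{\delta\rho}{2\rho}+\rmi\chi\Big)m+\tau\bm .
\end{equation}
From \eref{frame} we have
\begin{equation}
\fl \tau=\frac{\rme^{2\rmi\psi}\delta\mu}{1-\mu\mub},\qquad
\sigma=\frac{\rme^{2\rmi\psi}\mu'}{1-\mu\mub},\qquad
\rmi\chi=\rmi\,\delta\psi+\frac{\mu\,\delta\mub-\mub\,\delta\mu}{2(1-\mu\mub)} .
\end{equation}
The structure equation for $\ell$ shows that $\Gamma^2$ has no $\rmd v$
component. The equation for $m$ then gives
\begin{equation}
\Gamma^2=-\rme^{-\nu}(\half\theta m+\sigma\bm),\qquad
2\Gamma^1_v=\kappa-\nu'+\rmi\varphi,
\end{equation}
with $\kappa$ real. No entry of $S$ contains $k\wedge m$, so this term must be
absent from the curvature $\rmd\Gamma^2-2\Gamma^1\wedge\Gamma^2$. This is the
Raychaudhuri equation $\theta'=\kappa\theta-\half\theta^2-2\sigma\bar\sigma$.
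The remaining constraints concern components of the connection which do not
occur below.

We set $8\pi G_{\rm N}=1$ and use $\simeq$ for equality up to a total variation.
The symplectic potential is
\begin{eqnarray}
\fl \Theta&=\rmi\int_\Sigma\tr(\delta S\wedge\Gamma)
=2\rmi\int_\Sigma\left(\delta(\bm\wedge k)\wedge\Gamma^2
-\delta(m\wedge\bm)\wedge\Gamma^1\right)\nonumber\\
\fl &=\int\rmd v\,\rmd^2x\left(2\rho\sigma\bar\tau
-\rho'\Big(\delta\nu+\frac{\delta\rho}{2\rho}-\rmi\chi\Big)
-(\kappa-\nu'+\rmi\varphi)\delta\rho\right).
\end{eqnarray}
The $m$ component of $\delta(m')=(\delta m)'$ is
$\sigma\bar\tau-\bar\sigma\tau=\rmi(\chi'-\delta\varphi)$, and so
\begin{equation}
\fl \Theta\simeq\int\rmd v\,\rmd^2x\left(\rho(\sigma\bar\tau+\bar\sigma\tau)
-(\kappa+\half\theta)\delta\rho\right)
+\int\rmd^2x\,\big[\nu\,\delta\rho+\rmi\rho\chi\big]^+_- .
\label{pot4}
\end{equation}

The bulk term has the same form in any spacetime dimension $n+2\ge4$. Write the
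metric of the cuts as $\rho^{2/n}\gamma$ with $\det\gamma=1$. Then $\gamma$
takes values in the symmetric space $M=SL(n,\mathbb{R})/SO(n)$, which has
dimension $N=\half n(n+1)-1$ and metric
\begin{equation}
\ip{\xi}{\eta}={\textstyle\frac14}\tr(\gamma^{-1}\xi\gamma^{-1}\eta).
\end{equation}
The potential of the Hilbert action \cite{HF} and the Raychaudhuri equation are
\begin{eqnarray}
\fl \Theta\simeq\int\rmd v\,\rmd^nx\left(\rho\ip{\gamma'}{\delta\gamma}
-\Big(\kappa+\frac{n-1}{n}\theta\Big)\delta\rho\right)+\mbox{corner terms},
\label{potn}\\
\fl \theta'=\kappa\theta-\theta^2/n-\ip{\gamma'}{\gamma'}.\label{ray}
\end{eqnarray}
For $n=2$ we have $\ip{\gamma'}{\delta\gamma}=\sigma\bar\tau+\bar\sigma\tau$, in
agreement with \eref{pot4}. A cosmological constant changes neither equation.

We assume that $\theta>0$; the case $\theta<0$ differs by an overall sign. For
any $\gamma$, equation \eref{ray} is solved by
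\begin{equation}
\kappa+\frac{n-1}{n}\theta=(\ln\rho')'+\ip{\gamma'}{\gamma'}/\theta .
\end{equation}
When this is substituted in \eref{potn} the last term replaces $\delta\gamma$ by
$\delta\gamma-\gamma'\delta\rho/\rho'$, which is the variation at fixed area
density. The other term contributes only at the corners, since
$(\ln\rho')'\delta\rho=(\ln\rho'\,\delta\rho)'-\delta(\rho'\ln\rho'-\rho')$.
We therefore take $r=\rho$ as the parameter along the generators and obtain
\begin{equation}
\Theta\simeq\int\rmd^nx\int_{\rho_-}^{\rho_+}
r\ip{\partial_r\gamma}{\delta\gamma}\,\rmd r+\Theta_{\rm c},
\label{red}
\end{equation}
where $\gamma(r,x)$ is unconstrained. For the self-dual action the corner term
is
\begin{equation}
\fl \Theta_{\rm c}=\int\rmd^2x\left[\lambda\,\delta\rho
+\rho\,\frac{\mu\,\delta\mub-\mub\,\delta\mu}{2(1-\mu\mub)}\right]^+_-,
\qquad \lambda=\nu-\ln\partial_v\rho-\rmi\psi .
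\label{corner}
\end{equation}
From now on a prime denotes $\partial_r$.

\section{Hamiltonian description}
A datum consists of $\gamma(r,x)$ together with other variables such as
$\rho_\pm$ and $\lambda_\pm$. There are more of these if one keeps the
diffeomorphisms of the end cuts, or attaches the second branch of a double null
sheet \cite{R08,HMRS}. We allow any such variables and any corner term.

Call a variation $w$ \emph{interior} if it changes only $\gamma$, and only on a
compact subset of $\rho_-<r<\rho_+$. Let $D$ be the covariant derivative along
the curve $r\mapsto\gamma(r,x)$ in $M$. The bulk part of $\Omega=\delta\Theta$
is
\begin{equation}
\Omega_0(\xi,\eta)=\int r\left(\ip{D\xi}{\eta}-\ip{D\eta}{\xi}\right)
\rmd r\,\rmd^nx .\label{om0}
\end{equation}
Hence for interior $w$ and arbitrary $\eta$ we have
\begin{equation}
\Omega(w,\eta)=\int\ip{\cC w}{\eta}\,\rmd r\,\rmd^nx,\qquad \cC=2rD+1,
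\label{C}
\end{equation}
where only the $\gamma$ component of $\eta$ enters on the right. This is the
only property of $\Omega$ used before section 6. The antisymmetric operator
$\cC$ is what remains of the matrix of second class constraints. It has $N$ zero
modes on each generator.

We consider smeared functionals
$F=\int{\cal F}(r,x,\gamma(r,x))\,\rmd r\,\rmd^nx$, where $\cal F$ is smooth and
vanishes for $(r,x)$ outside a compact subset of the interior. Their gradients
$f_F$ are defined by $\delta F=\int\ip{f_F}{\delta\gamma}\,\rmd r\,\rmd^nx$. A
bracket is written $\{F,G\}=X_FG$. Here $X_F$ is a smooth, possibly complex,
vector field whose value at each datum depends linearly on $f_F$ at that datum.
We denote its $\gamma$ component by $\xi_F$, and extend all inner products
bilinearly. By a \emph{Dirac bracket} we mean one with the following properties.
\begin{enumerate}
\item $\{F,G\}=-\{G,F\}$.
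\item If $\delta H=\Omega(w,\cdot)$ at some datum, with $w$ interior, then
$X_H=w$ there.
\item At a given datum, $\xi_F$ on a generator is determined by $f_F$ on that
generator.
\end{enumerate}
Dirac's formula \cite{Dirac} gives $\Omega(X_G,w)=wG$ for every $G$ and every
interior $w$, whichever inverse of the constraint matrix is used. By
antisymmetry this is property (ii). Property (iii) says that $\cC$, which
contains no $x$ derivatives, is inverted one generator at a time. Nothing is
assumed about $X_F$ at the ends. The bracket is \emph{real} if $\{F,G\}$ is real
for real $F$ and $G$. It is \emph{Poisson} if
\begin{equation}
\cJ(F,G,H)=X_F\{G,H\}+X_G\{H,F\}+X_H\{F,G\}
\end{equation}
vanishes for all smeared functionals. This is necessary for the smeared
functionals to lie in any Poisson algebra.

We now find the general Dirac bracket. Taking $f_H=\cC w$ in $X_FH=-X_HF$ gives
$\int\ip{\cC w}{\xi_F}=-\int\ip{f_F}{w}$ for all interior $w$, so that
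\begin{equation}
\cC\xi_F=f_F .\label{ham}
\end{equation}
Let $V$ be the space of trace-free symmetric $n\times n$ matrices. On each
generator let $E(r):V\to T_{\gamma(r)}M$ be the parallel orthonormal frame with
initial value $E(\rho_-)y=\gamma_-^{1/2}y\gamma_-^{1/2}$, and refer all vectors
to this frame. In terms of $u_F=\sqrt r\,\xi_F$ equation \eref{ham} reads
$2\sqrt r\,u_F'=f_F$. Its solution is
\begin{equation}
\fl u_F(r)=\int{\rm sgn}(r-s)\frac{f_F(s)}{4\sqrt s}\,\rmd s+Bq_F,\qquad
q_F=\int\frac{f_F(s)}{4\sqrt s}\,\rmd s .
\label{uF}
\end{equation}
To see that the constant of integration depends only on $q_F$, suppose that
$q_F=0$. Then the first term of \eref{uF} defines an interior $w$ with
$\cC w=f_F$, and the constant vanishes by (ii). By (iii) the linear map $B$ is
multiplication by a complex $N\times N$ matrix $B(x)$, which may depend on all
the data. Thus
\begin{equation}
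\fl \{F,G\}=\int\rmd^nx\left(\int\!\!\int{\rm sgn}(r-s)
\frac{f_G(r)\cdot f_F(s)}{4\sqrt{rs}}\,\rmd r\,\rmd s+4\,q_G\cdot Bq_F\right),
\label{general}
\end{equation}
and (i) requires $B^T=-B$. Note that $u_F=(B-1)q_F$ below the support of $F$ and
$u_F=(B+1)q_F$ above it.

\section{The Jacobi identity}
Fix a datum and an interior variation $w$. Choose $H$ with the same support as
$w$ and with $f_H=\cC w$ at this datum. Choose $F$ and $G$ with supports lying
below that of $w$ on each generator. Over a small patch of generators this
leaves $q_F$ and $q_G$ arbitrary. By (i) and (ii),
\begin{equation}
\cJ(F,G,H)=w\{F,G\}+[X_F,X_G]H .\label{J1}
\end{equation}
The variation $w$ changes neither $\gamma$ nor $E$ on the supports of $F$ and
$G$. Hence \eref{general} gives
\begin{equation}
w\{F,G\}=4\int q_G\cdot(wB)q_F\,\rmd^nx .\label{J2}
\end{equation}

Let $\nabla_F$ be the covariant derivative along $X_F$ at fixed $(r,x)$, and
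from now on let $R$ denote the curvature of $M$. The $\gamma$ component of
$[X_F,X_G]$ is $\eta=\nabla_F\xi_G-\nabla_G\xi_F$. Near the support of $w$ we
have $\cC\xi_G=0$ for all data. We apply $\nabla_F$ to this equation and use
$\nabla_FD=D\nabla_F+R(\xi_F,\gamma')$, which gives
$\cC\nabla_F\xi_G=-2rR(\xi_F,\gamma')\xi_G$. The same holds with $F$ and $G$
exchanged, so the first Bianchi identity gives
\begin{equation}
\cC\eta=-2rR(\xi_F,\xi_G)\gamma' .
\end{equation}
Integrating by parts and using the pair symmetry of $R$ we find
\begin{equation}
\fl [X_F,X_G]H=-\int\ip{w}{\cC\eta}\,\rmd r\,\rmd^nx
=2\int\big((B+1)q_G\big)\cdot A_w(B+1)q_F\,\rmd^nx,
\label{J3}
\end{equation}
where $A_w(x)$ is the antisymmetric matrix
\begin{equation}
A_w=\int E^{-1}R(\gamma',w)E\,\rmd r .
\end{equation}
The unknown action of $X_F$ and $X_G$ on the other variables has dropped out.
Equations \eref{J1}, \eref{J2} and \eref{J3} show that every Poisson Dirac
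bracket satisfies the Riccati equation
\begin{equation}
wB=\half(B-1)A_w(B+1)\qquad\mbox{for all interior $w$.}
\label{riccati}
\end{equation}
In particular the pure sign function, $B=0$, is excluded, as was found for $n=2$
in \cite{R07}.

The matrix $A_w$ is the variation of the parallel transport along the generator.
Indeed $DE=0$ implies $D\nabla_wE=R(\gamma',w)E$, and so
$wE(\rho_+)=E(\rho_+)A_w$. Now take a path of data, with parameter $t$, whose
tangent is an interior variation. The end values of $\gamma$ are fixed along the
path, so on each generator we may define the orthogonal matrix
$h=E_{t=0}(\rho_+)^{-1}E_t(\rho_+)$. Then
\begin{equation}
\dot h=hA,\qquad \dot B=\half(B-1)A(B+1),\qquad h(0)=1 .\label{flow}
\end{equation}
To integrate these equations we write $B_0=B(0)$ and define
\begin{equation}
T(h)=\half\left(h^{-1}(B_0+1)-(B_0-1)\right),\label{T}
\end{equation}
together with $Y=(B-1)T-(B_0-1)$. We have $h^{-1}(B_0+1)=(B+1)T-Y$, and
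therefore
\begin{equation}
\dot T=-\half A\left((B+1)T-Y\right),\qquad \dot Y=\half(B-1)AY .\label{Y}
\end{equation}
Since $Y(0)=0$, it follows that $Y$ vanishes. Thus
\begin{equation}
(B-1)T=B_0-1,\qquad (B+1)T=h^{-1}(B_0+1),\label{sol}
\end{equation}
and combining these gives
\begin{equation}
\half\left(h(B+1)-(B-1)\right)T(h)=1 .\label{inv}
\end{equation}
We conclude that $T(h)$ is invertible along every solution of \eref{flow}.

\section{Reality and dimension}
We now ask whether \eref{inv} can hold throughout a \emph{uniform neighbourhood}
of a datum. By this we mean a set containing all smooth interior deformations of
the datum which move each $\gamma(r,x)$ by less than some fixed distance in $M$.
The distance may be as small as we wish.

The curvature operators of $M$ are multiples of ${\rm ad}[y_1,y_2]$ with
$y_1,y_2\in V$, and such commutators span $so(n)$. Since $R$ is parallel, the
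Ambrose--Singer theorem \cite{KN} shows that the holonomy group of any ball in
$M$ is the group $K$ of conjugations of $V$ by $SO(n)$. Choose a generator and a
short interval on which $\gamma$ lies in a small convex coordinate ball. On this
interval we may reparametrise the curve and insert any smooth loop in the ball.
Linear interpolation, cut off in $x$, joins the new curve to the old one by
interior variations within the uniform neighbourhood. Every $h\in K$ is obtained
in this way. Hence for a Poisson Dirac bracket
\begin{equation}
\det T(h)\ne0\qquad\mbox{for all }h\in K .\label{nonzero}
\end{equation}
We show that this is impossible if $n\ge3$, or if $n=2$ and $B_0$ is real.

Assume \eref{nonzero} and define $B(h)$ on $K$ by \eref{sol}. It is
antisymmetric, because multiplying each of the equations \eref{sol} by its
transpose and subtracting gives $T^T(B+B^T)T=B_0+B_0^T=0$. Let $a_\alpha$ be an
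orthonormal basis of $so(n)$ and put $A_\alpha={\rm ad}\,a_\alpha$, acting on
$V$. Let $\partial_\alpha$ be the left invariant vector fields with
$\partial_\alpha h=hA_\alpha$. Differentiating \eref{T} and \eref{sol} gives
\begin{equation}
\fl \partial_\alpha T=-\half A_\alpha(B+1)T,\qquad
\partial_\alpha B=\half(B-1)A_\alpha(B+1).
\end{equation}
The locally defined function $\Psi=\half\ln\det T$ therefore satisfies
\begin{equation}
\fl \partial_\alpha\Psi=-{\textstyle\frac14}\tr(A_\alpha B),\qquad
\partial_\alpha^2\Psi=-{\textstyle\frac18}\tr(A_\alpha BA_\alpha B)
+{\textstyle\frac18}\tr A_\alpha^2 .
\label{dPsi}
\end{equation}
Evaluated on $y_1,\dots,y_4\in V$, the tensor
$Q_{ijkl}=\sum_\alpha(A_\alpha)_{ij}(A_\alpha)_{kl}$ is a multiple of
$\tr([[y_1,y_2],y_3]y_4)$. It follows that $Q_{ijkl}+Q_{jkil}+Q_{kijl}=0$. When
we contract this with $B_{jk}B_{li}$ the first and third terms are equal, and we
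obtain
\begin{equation}
2\sum_\alpha\tr(A_\alpha BA_\alpha B)=\sum_\alpha\left(\tr(A_\alpha B)\right)^2 .
\end{equation}
With $\Delta=\sum_\alpha\partial_\alpha^2$, equation \eref{dPsi} now gives
\begin{equation}
\Delta\Psi+\sum_\alpha(\partial_\alpha\Psi)^2=-c,\qquad
c=-{\textstyle\frac18}\sum_\alpha\tr A_\alpha^2>0 .
\label{eigen}
\end{equation}
Thus $\sqrt{\det T}$ is an eigenfunction of the Laplacian. This is a version of
Parthasarathy's formula for the Casimir operator on the spinors of a symmetric
space \cite{Par}.

If $n\ge3$ we pass to $Spin(n)$, which is compact and simply connected, so that
$\Psi$ is single valued. If $n=2$ and $B_0$ is real, then $\det T$ is real and
non-zero and equals $1$ at the identity, so $\Psi$ is single valued on the
circle $K$. In either case we write $\Psi=\Psi_1+\rmi\Psi_2$. The imaginary part
of \eref{eigen} is
\begin{equation}
\sum_\alpha\partial_\alpha\left(\rme^{2\Psi_1}\partial_\alpha\Psi_2\right)=0 .
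\end{equation}
Multiplying by $\Psi_2$ and integrating over the group shows that $\Psi_2$ is
constant. The real part then becomes $\Delta\rme^{\Psi_1}=-c\,\rme^{\Psi_1}$.
The left hand side has integral zero and the right hand side is negative, which
is the required contradiction. For $n\ge3$ this last step is a case of Gichev's
theorem on common zeros of eigenfunctions \cite{Gichev}.

In four dimensions reality cannot be restored by allowing derivatives of
$\delta^2(x-x')$ in the bracket. Suppose that in place of (iii) we let $B$ be a
differential operator in $x$ of order at most $p$, with coefficients depending
smoothly on $x$ and the data. The derivation of \eref{riccati} and \eref{Y} is
unchanged. The transposed equation $\dot Y^T=\half Y^TA(B+1)$ is a linear system
of ordinary differential equations for the coefficients of $Y^T$ at each $x$. So
again $Y=0$, and by \eref{inv} $T$ has a left inverse of order at most $p$.

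Now let $B_0$ be real, fix a unit vector $y\in V$ and consider the scalar
operator $b=y\cdot B_0y$. It is antisymmetric, so it is either zero or of
positive order. Hence there are a point $x_1$ and a real function $\phi$ such
that $\phi(x_1)=1$ and the $p$-jet of $b\phi$ vanishes at $x_1$. (If $b\ne0$,
solve recursively for the Taylor coefficients of $\phi$ at a point where the
principal symbol is non-zero.) For $q=\phi y$ we have
\begin{equation}
|(B_0\pm1)q|^2=|B_0q|^2+\phi^2\pm2\phi\,b\phi .
\end{equation}
Near $x_1$ let $h(x)$ rotate the direction of $(B_0-1)q$ into that of
$(B_0+1)q$. Then the $p$-jet of $T(h)q$ vanishes at $x_1$. This $h(x)$ can be
realised near $x_1$, by inserting a loop with holonomy $h(x_1)$ and using the
implicit function theorem to adjust its area on neighbouring generators.
Applying the left inverse gives $q(x_1)=0$, which is false. We have therefore
proved the following.

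\begin{theorem}
Suppose that a Dirac bracket for vacuum General Relativity in dimension
$n+2\ge4$ is Poisson on a uniform neighbourhood of some datum with non-zero
expansion. Then spacetime is four dimensional and the bracket is not real. In
four dimensions it cannot be real even if $B$ is allowed to be a differential
operator of bounded order.
\end{theorem}

There is also a local version. We call a bracket \emph{truncation independent}
if $\{F,G\}$ is unchanged by interior variations supported above the supports of
$F$ and $G$. This must hold if the bracket does not depend on where the
generators are cut off. By \eref{J2} it means that $wB=0$, and \eref{riccati}
then gives $(B-1)A_w(B+1)=0$. An arbitrarily $C^\infty$-small deformation makes
$\gamma',D\gamma',\dots,D^{N-1}\gamma'$ independent at a point of a given
generator. The vectors $E^{-1}\gamma'(r)$ then span $V$, so the matrices $A_w$
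span the Lie algebra of $K$. By continuity a truncation independent Poisson
Dirac bracket, on any open set of data, satisfies
\begin{equation}
(B-1)A_\alpha(B+1)=0\qquad\mbox{for all }\alpha .\label{fixed}
\end{equation}
Such a $B$ is a constant solution of \eref{flow} along every path in $K$, so
\eref{nonzero} holds. Once more this is possible only if $n=2$.

\section{Dirac brackets in four dimensions}
For $n=2$ the space $M$ is the hyperbolic disc, with metric
$2\,\rmd\mu\,\rmd\mub/(1-\mu\mub)^2$. We define
\begin{equation}
\rmi\Phi(r)=\int_{\rho_-}^r\frac{\mub\mu'-\mu\mub'}{1-\mu\mub}\,\rmd s,\qquad
Z(r)=\frac{1-\mu\mub}{\sqrt r}\,\rme^{-\rmi\Phi}.
\end{equation}
The null components $(u,\tilde u)$ of $\sqrt r\,\xi$ in the parallel frame are
given by $\delta\mu=Zu$ and $\delta\mub=\bar Z\tilde u$. They are independent
when $\xi$ is complex. If $\eta$ has components $(y,\tilde y)$ then
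$r\ip{\xi}{\eta}=u\tilde y+\tilde uy$. An antisymmetric $B$ multiplies $u$ by a
number $\beta$ and $\tilde u$ by $-\beta$, and it is real when $\beta$ is
imaginary. The general bracket \eref{general} becomes
\begin{equation}
\fl \{\mu(r,x),\mub(s,x')\}={\textstyle\frac14}Z(r)\bar Z(s)
\left({\rm sgn}(s-r)-\beta\right)\delta^2(x-x'),
\label{mumu}
\end{equation}
with $\{\mu,\mu\}=\{\mub,\mub\}=0$. The matrix $A_w$ multiplies $u$ by
$-\rmi\,w\Phi_+$, so \eref{riccati} reads
$w\beta=-\half\rmi(\beta^2-1)\,w\Phi_+$. We introduce a quantity $\zeta$, with
values in the Riemann sphere, by
\begin{equation}
\beta=\frac{1+\zeta\rme^{-\rmi\Phi_+}}{1-\zeta\rme^{-\rmi\Phi_+}} .\label{beta}
\end{equation}
The Riccati equation then says simply that $w\zeta=0$. Real brackets have
$|\zeta|=1$, and they become singular when the angle $\Phi_+$ reaches
$\arg\zeta$.

We next prove that $w\zeta=0$ is sufficient when the bracket closes on the
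geometry of each generator. By this we mean that $X_F\rho_\pm=0$, and that
$\beta(x)$ depends only on $x$, $\rho_\pm(x)$ and $\gamma(\cdot,x)$. In that
case $\cJ$ is an integral over $x$ of the corresponding expression for a single
generator with fixed $\rho_\pm$. On such a generator put
$(\xi,\eta)=[r\ip{\xi}{\eta}]^+_-$. By \eref{om0} and \eref{ham},
\begin{equation}
\Omega_0(X_F,\eta)=\eta F-(X_F,\eta).
\end{equation}
By \eref{uF} the end values of every $X_F$ lie in the plane
$L\subset(T_{\gamma_-}M\oplus T_{\gamma_+}M)\otimes\mathbb{C}$ given by
\begin{equation}
u_-=\zeta\rme^{-\rmi\Phi_+}u_+,\qquad
\rme^{\rmi\Phi_+}\tilde u_+=\zeta\tilde u_- ,\label{L}
\end{equation}
where for $\zeta=\infty$ this means $u_+=\tilde u_-=0$. The form $(\ ,\ )$
vanishes on $L$. When \eref{L} is written in terms of $\delta\mu_\pm$ and
$\delta\mub_\pm$ the angle $\Phi_+$ cancels. Thus $w\zeta=0$ implies that $L$ is
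unchanged by interior variations. Evaluating $\delta\Omega_0=0$ on $X_F$, $X_G$
and $X_H$, and using $\sum_{\rm cyc}[X_F,X_G]H=2\cJ$, we find
\begin{equation}
\cJ(F,G,H)=\sum_{\rm cyc}\left(X_H,[X_F,X_G]\right).\label{Jend}
\end{equation}

At a given datum the vectors $q_F,q_G,q_H\in\mathbb{C}^2$ are linearly
dependent. Since $\cJ$ is trilinear and alternating, we may assume that $q_H=0$
there, so that $X_H=w$ is interior. The term displayed in \eref{Jend} then
vanishes. The end value of $[X_H,X_F]$ is the difference of two vectors. The
first is the derivative along $w$ of the end value of $X_F$, which lies in $L$
because $L$ is constant along $w$. The second is the derivative along $X_F$ of
the end value of $X_H$. That end value is the image of $q_H$ under a linear map
into $L$, and $q_H=0$, so this derivative also lies in $L$. The same holds for
$[X_G,X_H]$. Hence the other two terms vanish, and we have the following
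classification.

\begin{theorem}
In four dimensions every Poisson Dirac bracket is given by \eref{mumu} and
\eref{beta}, with $\zeta$ invariant under interior variations. Conversely every
bracket of this form which closes on the geometry of each generator is Poisson
wherever $\beta$ is finite. If $|\zeta|\ne1$ then $\beta$ is always finite.
\end{theorem}

It remains to relate these brackets to the self-dual action, and to show that
they include brackets defined on a closed algebra of functionals. For variations
with $\delta\rho_\pm=0$, equations \eref{red} and \eref{corner} give
\begin{equation}
\Omega(\xi,\eta)=2\int\rmd^2x\left(\int(u'\tilde y+\tilde u'y)\,\rmd r
-\big[\tilde uy\big]^+_-\right).
\end{equation}
This vanishes for all such $\eta$ if $u$ is constant and $\tilde u=0$. The
self-dual form is therefore degenerate even when the ends are taken into
account. We remove the degeneracy by adding to $\Theta$ the corner term
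\begin{equation}
2\int\rmd^2x\,\rho_-\left(\frac{\mu_-}{1-\mu_-\mub_-}
-\frac{\epsilon\,\mu_+}{1-\mu_+\mub_-}\right)\delta\mub_- ,
\label{extra}
\end{equation}
where $\epsilon$ is a complex constant with $|\epsilon|\le1$. The resulting
closed form is
\begin{equation}
\fl \Omega_\epsilon(\xi,\eta)=2\int\rmd^2x\left(\int(u'\tilde y+\tilde u'y)\,\rmd r
+(u_--\omega u_+)\tilde y_--(\tilde u_+-\omega\tilde u_-)y_+\right),
\label{omeps}
\end{equation}
where $\omega=\zeta_\epsilon\rme^{-\rmi\Phi_+}$ and
\begin{equation}
\zeta_\epsilon=\epsilon\sqrt{\frac{\rho_-}{\rho_+}}\;
\frac{(1-\mu_-\mub_-)(1-\mu_+\mub_+)}{(1-\mu_+\mub_-)^2}.
\label{zeps}
\end{equation}
The last fraction has modulus at most one, so $|\omega|<1$ for all data. A null
vector of \eref{omeps} has constant components with
$(1-\omega)u=(1-\omega)\tilde u=0$, and so it vanishes. The form remains
non-degenerate when the conjugate pairs $(\rho_\pm,\lambda_\pm)$ are included.

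For a smeared functional the equation $\Omega_\epsilon(X_F,\cdot)=\delta F$ can
now be solved for arbitrary variations. The coefficients of $\delta\lambda_\pm$
give $X_F\rho_\pm=0$. The bulk and end terms of \eref{omeps} give \eref{ham} and
\eref{L} with $\zeta=\zeta_\epsilon$. Finally the coefficients of
$\delta\rho_\pm$ determine $X_F\lambda_\pm$. Since $\Omega_\epsilon$ is closed,
the functionals which have Hamiltonian vector fields form a Poisson algebra, and
we have shown that it contains every smeared functional.

These brackets are covariant under orientation preserving changes of the
coordinates $x$. Indeed such a change acts on $\mu$ by an automorphism of the
disc on each generator. It therefore preserves
$\delta\mu\wedge\delta\mub/(1-\mu\mub)^2$ and
$\delta\mu_+\wedge\delta\mub_-/(1-\mu_+\mub_-)^2$, as well as $\rho\,\rmd^2x$.

For $n=2$ the condition \eref{fixed} for truncation independence is $\beta^2=1$.
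Conversely, if $\beta=\pm1$ then \eref{mumu} involves only the data between $r$
and $s$. The case $\beta=1$ is $\epsilon=0$ above. Its complex conjugate
$\beta=-1$ is equation (16) of \cite{R08}. Together with the end of section 5
this gives our final result.

\begin{theorem}
On any open set of data, a truncation independent Poisson Dirac bracket exists
only in four dimensions. There the bracket of the conformal metric is
\eref{mumu} with $\beta=\pm1$, that is, Reisenberger's bracket or its complex
conjugate. If truncation independence is dropped, \eref{zeps} gives a continuous
family of distinct covariant Poisson Dirac brackets, each defined for all data.
\end{theorem}

\section{Conclusion}
In this paper we have carried out, for the conformal metric, the passage to
Dirac brackets proposed in \cite{dLV2}. The outcome is governed by the holonomy
of the space of conformal metrics. The Jacobi identity requires the function
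$\det T$ to have no zeros on the holonomy group, and by \eref{eigen} this can
happen only if its phase winds. Winding needs a complex bracket and a group with
infinite fundamental group, which singles out $SO(2)$ and hence four dimensions.
The complex character of the bracket in \cite{R08,R18} is therefore not an
artefact of the boundary conditions used there. Its conjugate is the Dirac
bracket of the self-dual theory with the corner term \eref{extra} at
$\epsilon=0$. The other values of $\epsilon$ confirm the possibility, mentioned
in \cite{R08}, that boundary terms alter the bracket.

The arguments of sections 4 and 5 also apply before the Raychaudhuri equation is
imposed, which is the setting of \cite{Adami,CFL}. One replaces $\cC$ by
$2\rho D+\partial_v\rho$, and needs only that $\rho$ commutes with $\gamma$ and
that the Green function is determined by the induced metric. Equation
\eref{Jend} shows why closure of the symplectic form does not by itself give the
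Jacobi identity. The Hamiltonian vector field of a smeared functional generally
reaches the ends of the generators, however small its support.

Our hypotheses mark the limits of these results. Theorem 1 uses deformations of
small amplitude whose shear need not be small. Some such assumption is needed,
since by theorem 2 real brackets with $|\zeta|=1$ exist away from their
singularities, although they depend on the truncation. The uniqueness in theorem
3 concerns the conformal metric and assumes property (ii), whereas the
suggestion in \cite{R18} includes the corner data and asks only for agreement
with the Peierls bracket of observables. We have also not considered brackets
which couple distinct generators.

The next step is quantisation. A formal deformation in which the smeared
conformal metric is Hermitian gives a real Poisson bracket at first order in
$\hbar$. By theorem 1 this cannot be a Dirac bracket on a uniform neighbourhood.
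In four dimensions one may instead quantise \eref{mumu} with $\beta=\pm1$ and
impose reality only on observables, as in the self-dual approach. In higher
dimensions this option is absent, and the natural alternative is to start from a
restricted class of functionals, like the admissible functions of \cite{HMRS}.

\section*{References}
\begin{thebibliography}{99}
\bibitem{dV} d'Inverno R A and Vickers J A 1995 {\it Class. Quantum Grav.}
{\bf 12} 753
\bibitem{dLV1} d'Inverno R A, Lambert P and Vickers J A 2006 Hamiltonian
analysis of the double null 2+2 decomposition of Ashtekar variables,
arXiv:gr-qc/0604027
\bibitem{dLV2} d'Inverno R A, Lambert P and Vickers J A 2006 {\it Class. Quantum
Grav.} {\bf 23} 4511, arXiv:gr-qc/0604084
\bibitem{JS} Jacobson T and Smolin L 1988 {\it Class. Quantum Grav.} {\bf 5} 583
\bibitem{Sam} Samuel J 1987 {\it Pramana} {\bf 28} L429
\bibitem{Torre} Torre C G 1986 {\it Class. Quantum Grav.} {\bf 3} 773
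\bibitem{GRS} Goldberg J N, Robinson D C and Soteriou C 1992 {\it Class. Quantum
Grav.} {\bf 9} 1309
\bibitem{AS} Alexandrov S and Speziale S 2014 First order gravity on the light
front, arXiv:1412.6057
\bibitem{Sachs} Sachs R K 1962 {\it J. Math. Phys.} {\bf 3} 908
\bibitem{GR} Gambini R and Restuccia A 1978 {\it Phys. Rev.} D {\bf 17} 3150
\bibitem{R07} Reisenberger M P 2007 The symplectic 2-form and Poisson bracket of
null canonical gravity, arXiv:gr-qc/0703134
\bibitem{R08} Reisenberger M P 2008 {\it Phys. Rev. Lett.} {\bf 101} 211101,
arXiv:0712.2541
\bibitem{R18} Reisenberger M P 2018 The Poisson brackets of free null initial
data for vacuum general relativity, arXiv:1804.10284
\bibitem{Adami} Adami H, Parvizi A, Sheikh-Jabbari M M, Taghiloo V and
Yavartanoo H 2023 Carrollian structure of the null boundary solution space,
arXiv:2311.03515
\bibitem{CFL} Ciambelli L, Freidel L and Leigh R G 2026 The phase space of
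gravity on null hypersurfaces, arXiv:2608.14449
\bibitem{HMRS} Hrytseniak O, Mrini L, Riello A and Schiavina M 2026 Reduction
and superselection of General Relativity on a null surface with boundary,
arXiv:2612.10036
\bibitem{sigma} Lightfront Hamiltonian structures for the nonlinear sigma model
1998, arXiv:hep-th/9802200, and references therein
\bibitem{HF} Hopfm\"uller F and Freidel L 2017 {\it Phys. Rev.} D {\bf 95}
104006
\bibitem{Dirac} Dirac P A M 1964 {\it Lectures on Quantum Mechanics} (New York:
Yeshiva University)
\bibitem{KN} Kobayashi S and Nomizu K 1963, 1969 {\it Foundations of
Differential Geometry} vols I and II (New York: Interscience)
\bibitem{Par} Parthasarathy R 1972 {\it Ann. Math.} {\bf 96} 1
\bibitem{Gichev} Gichev V M 2004 {\it Ann. Global Anal. Geom.} {\bf 26} 201
\end{thebibliography}

\end{document}
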